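\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\grad{\mathop{\rm grad}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\cL{{\mathcal L}}
\def\bL{{\bf L}}
\def\bF{{\bf F}}
\def\bK{{\bf K}}
\def\st#1{\medskip\noindent{\bf #1.}\ }
\def\pf{\medskip\noindent{\it Proof.}\ }
\def\eop{\hfill$\square$\medskip}

\title{On the bi-Hamiltonian structure of the \\ Kontsevich non-abelian ODE system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kontsevich system is an ODE in two non-commuting unknowns which is known to have a Lax pair and one Hamiltonian structure. We find a second, compatible Hamiltonian structure and a three-term recursion for the traces of powers of the Lax matrix. Both brackets belong to a nine-dimensional space of compatible non-abelian Poisson brackets, indexed by biquadratic polynomials. Every pencil in this space gives bi-Hamiltonian systems that are Liouville integrable for matrices of every size. The same construction provides an integrable non-abelian version of every QRT map.
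\end{abstract}

\section{Introduction}

M.\ Kontsevich proposed the system
\begin{equation}\label{sys}
u_t=uv-uv^{-1}-v^{-1},\qquad v_t=-vu+vu^{-1}+u^{-1}
\end{equation}
together with its discrete symmetry
\begin{equation}\label{map}
u\to uvu^{-1},\qquad v\to u^{-1}+v^{-1}u^{-1}.
\end{equation}
The unknowns are $n\times n$ matrices, or the generators of the algebra $\cM$ of non-commutative Laurent polynomials over $\C$. We write $\bF$ for the right hand side of (\ref{sys}). Wolf and Efimovskaya \cite{WE} found the Lax matrix
\begin{equation}\label{lax}
\bL=\begin{pmatrix} v^{-1}+u & \lambda v+v^{-1}u^{-1}+u^{-1}+1\\
v^{-1}+\lambda^{-1}u & v+v^{-1}u^{-1}+u^{-1}+\lambda^{-1}\end{pmatrix}.
\end{equation}
The coefficients of $\tr\bL^m$ are integrals of (\ref{sys}), the simplest being the trace of
\[ h=u+v+u^{-1}+v^{-1}+u^{-1}v^{-1}. \]
They also gave an operator that sends gradients of integrals to symmetries. Among the problems they left open are a Hamiltonian structure and a recursion operator.

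The first problem was solved by Arthamonov \cite{A1,A2}, who also proved that the traces of $h^m$ commute and established Liouville integrability for $n=2$. The quasi-Poisson form of his bracket is studied in \cite{CW,AF}. Kontsevich \cite{Kon} showed that (\ref{map}) conjugates $\bL$. Commuting Hamiltonians of non-commutative dimer models were constructed in \cite{GK}. Each of these works uses at most one bracket, and we know of no second bracket or recursion for (\ref{sys}) in the literature.

Compatible linear and quadratic non-abelian brackets were studied in \cite{MS,ORS}. Closest to our brackets are those of Odesskii and Sokolov \cite{OS}, who lifted elliptic Poisson structures on projective spaces, including the cubic bracket on the plane, to non-commuting variables. In commutative geometry, anticanonical sections on a surface give linear families of Poisson structures on moduli of sheaves \cite{Bot}; see also the nine compatible brackets of \cite{OW,HP}. That picture motivated our construction, but the proofs do not use it.

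In this paper we show that (\ref{sys}) is bi-Hamiltonian. Arthamonov's operator and the new one act on the gradient $(f_u,f_v)$ of a trace $f$ by
\begin{equation}\label{P01}
\begin{aligned}
\cP_0\grad f&=\bigl(uv\,f_v,\ -vu\,f_u\bigr),\\
\cP_1\grad f&=\bigl(uv\,f_v\,(u+v)+(1+u+v)f_v,\ \ -vu\,f_u\,(u+v)-(1+u+v)f_u\bigr).
\end{aligned}
\end{equation}
They link all the integrals of \cite{WE} by an explicit recursion (Theorem 3). This is one case of a general construction. Every bracket $\{x,y\}=s(x,y)$ with $s$ biquadratic has a non-abelian lift, which is linear in $s$ (Theorem 1). Every pencil of such brackets gives bi-Hamiltonian systems (Theorem 2), and these are Liouville integrable for all $n$ (Theorem 4). The QRT map \cite{QRT} of the pencil lifts to a map that preserves the brackets and the integrals (Theorem 5).

\section{Traces and gradients}

We follow the conventions of \cite{MS,WE}. The trace $\tr a$ of $a\in\cM$ is its class modulo commutators. The gradient $\grad f=(f_u,f_v)$ of a trace $f$ is defined by
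\[ \delta f=\tr(f_u\,\delta u+f_v\,\delta v). \]
The same formula defines the gradient of a conjugation invariant holomorphic function of two matrices. In both cases
\begin{equation}\label{inv}
[u,f_u]+[v,f_v]=0 .
\end{equation}
By (\ref{inv}), the operator of \cite{WE} coincides with $2\cP_0$ on gradients.

A {\it flow} is a pair $(\dot u,\dot v)$. It is {\it inner} if it has the form $([u,w],[v,w])$, and $\equiv$ denotes equality modulo inner flows. Inner flows annihilate all traces.

For matrices the phase space is the manifold $\cV_n$ of irreducible pairs $(u,v)$ modulo simultaneous conjugation. Its dimension is $n^2+1$. Its covectors are the pairs satisfying (\ref{inv}), and $\equiv$ is equality of its tangent vectors.

An identity between traces holds in $\cM$ as soon as it holds for matrices of every size. Indeed, finitely many non-conjugate elements of a free group stay non-conjugate in some finite quotient \cite[Ch.\ I, \S4]{LS}, where characters separate them.

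For a $2\times2$ matrix $G$ with non-commuting entries, $\tr_2G$ is the sum of the diagonal entries and $\tr G=\tr\tr_2G$. If $G$ is invertible, the gradient of $\log\det G$ is defined by the variation $\tr(G^{-1}\delta G)$. This also makes sense over $\cM$ and over formal series with coefficients in $\cM$, and it is additive under products of matrices.

\section{The Hamiltonian operators}

A polynomial $s=\sum_{i,j=0}^2s_{ij}x^iy^j$ in commuting variables is called {\it biquadratic}. Choose
\[ S=\sum_{a,b,c,d\in\{0,1\}}S_{abcd}\,x^ay^bx'^cy'^d \qquad\mbox{with}\qquad S(x,y,x,y)=s(x,y), \]
and put
\begin{equation}\label{X}
X_s(f)=\Bigl(\sum S_{abcd}\,u^av^b\,f_v\,v^du^c,\ \ -\sum S_{abcd}\,v^bu^a\,f_u\,u^cv^d\Bigr).
\end{equation}
Let $\{g,f\}_s$ be the derivative of $g$ along $X_s(f)$. The operators (\ref{P01}) come from $S=xy$ and $S=xy(x'+y')+1+x+y$. They belong to the polynomials $xy$ and $x^2y+xy^2+x+y+1$, whose ratio is the abelian version of $h$.

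\st{Lemma 1} {\it Modulo inner flows, $X_s(f)$ does not depend on the choice of $S$. The bracket $\{\,,\}_s$ is skew-symmetric and linear in $s$.}

\pf Two choices differ by a combination of $(x-x')y^by'^d$ and $(y-y')x^ax'^c$. By (\ref{inv}) these give inner flows, with $w=v^bf_vv^d$ and $w=-u^af_uu^c$ respectively. Now introduce the operators
\[ e^u_0(\xi)=\xi,\qquad e^u_1(\xi)=\tfrac12(u\xi+\xi u),\qquad e^u_2(\xi)=u\xi u, \]
and likewise $e^v_j$. Let $S_s$ be the choice that is symmetric in $x,x'$ and in $y,y'$. It gives
\begin{equation}\label{Xsym}
X_s(f)=\sum s_{ij}\bigl(e^u_ie^v_j(f_v),\ -e^v_je^u_i(f_u)\bigr).
\end{equation}
The operators $e^u_i,e^v_j$ are self-adjoint for the trace form, so the bracket is skew-symmetric. \eop

\st{Lemma 2} {\it Consider the following substitutions:

{\rm (a)} a M\"obius transformation of $u$ or of $v$ with scalar coefficients;

{\rm (b)} the exchange $\sigma(u,v)=(v,u)$;

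{\rm (c)} $(u,v)\to(u,uv)$, provided $s_{20}=s_{02}=0$.

\noindent Each carries $\{\,,\}_s$ to $\{\,,\}_{\tilde s}$, where $\tilde s\,\partial_x\wedge\partial_y$ is the image of $s\,\partial_x\wedge\partial_y$ under the same substitution in commuting variables. In case {\rm (c)} the rule is $x^iy^j\to x^{i+1-j}y^j$.}

\pf Translations, scalings and $\sigma$ are immediate from (\ref{X}). For $\tilde u=u^{-1}$ we have $f_u=-\tilde uf_{\tilde u}\tilde u$ and $\dot{\tilde u}=-\tilde u\dot u\tilde u$. So $x^ax'^c$ is replaced by $-x^{1-a}x'^{1-c}$ in $S$, as required.

In case (c) let $z=uv$ and $f(u,v)=g(u,z)$. Then $f_u=g_u+vg_z$ and $f_v=g_zu$. Identity (\ref{inv}) for $g$ gives $f_vv-uf_u=-g_uu$. Since $\dot z=\dot uv+u\dot v$, we obtain
\[ \begin{array}{lll}
S=x^ay'^d: & \dot u=u^a\,g_z\,uv^d, & \dot z=-u^a\,g_u\,uv^d,\\[2pt]
S=xy^bx'^cy': & \dot u=uv^b\,g_z\,zu^c, & \dot z=-uv^b\,g_u\,u^cz .
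\end{array} \]
Here $uv^0=u$ and $uv^1=z$. So these are the flows (\ref{X}) in the variables $u,z$ for $x^ax'^{1-d}y'^d$ and $x^{1-b}y^bx'^cy'$. The two lines cover all seven admissible monomials of $s$. \eop

We use one known fact \cite{A1,A2}: for $s=xy$ the bracket satisfies the Jacobi identity on the invariant functions of two $n\times n$ matrices, for every $n$.

\st{Theorem 1} {\it For every biquadratic $s$, the bracket $\{\,,\}_s$ is a Lie bracket on the traces of $\cM$ and a Poisson bracket on every $\cV_n$. Any two of these brackets are compatible.}

\pf Fix $n$, and let ${\mathcal Z}$ be the set of those $s$ for which the Jacobi identity holds on $\cV_n$. It is defined by homogeneous quadratic equations in the $s_{ij}$. Let ${\mathcal Q}$ be the space of all quadratic forms vanishing on ${\mathcal Z}$. We must show that ${\mathcal Q}=0$.

By Lemma 2(a), ${\mathcal Z}$ and ${\mathcal Q}$ are invariant under $SL_2\times SL_2$, which acts on the biquadratics as on $\mathfrak{sl}_2\otimes\mathfrak{sl}_2$. Since ${\mathcal Z}$ is a closed cone containing $xy$, it contains every product $p(x)q(y)$, that is, every matrix $(s_{ij})$ of rank one. So ${\mathcal Q}$ lies in the span of the $2\times2$ minors of $(s_{ij})$. This span is the irreducible module $\Lambda^2\mathfrak{sl}_2\otimes\Lambda^2\mathfrak{sl}_2$. Hence either ${\mathcal Q}=0$, or ${\mathcal Z}$ contains no matrix of rank two.

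But $1+y\in{\mathcal Z}$, so Lemma 2(c) gives $x+y\in{\mathcal Z}$, and $x+y$ has rank two. Therefore ${\mathcal Q}=0$. Compatibility follows from linearity in $s$. \eop

\section{The Lax matrices}

By a {\it bilinear matrix} we mean $M(x,y)=\sum_{a,b\in\{0,1\}}M_{ab}x^ay^b$ with constant $2\times2$ matrices $M_{ab}$. Its determinant is biquadratic. It has two non-abelian versions,
\[ \hat M=\sum M_{ab}\otimes u^av^b,\qquad \check M=\sum M_{ab}\otimes v^bu^a . \]
We put $\ell_M=\log\det\hat M$. If $\det M\neq0$, then $\hat M$ is invertible for generic matrices $u,v$, as diagonal ones show. Define also the flow
\begin{equation}\label{Y}
Y_s=\sum s_{ij}\bigl(j\,e^u_i(v^{j-1}),\ -i\,e^v_j(u^{i-1})\bigr),
\end{equation}
which is linear in $s$. Everything below rests on the following identity.

\st{Proposition} {\it If $s=\det M$ and $\hat M$ is invertible, then
\begin{equation}\label{key}
X_s(\ell_M)\equiv Y_s .
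\end{equation}
The same holds with $\check M$ in place of $\hat M$.}

\pf Denote by $P^\#$ the adjugate of a $2\times2$ matrix $P$ with commuting entries, and put
\[ (P,Q)=\tr_2(P^\#Q),\qquad T(P,Q,R)=PQ^\#R-RQ^\#P. \]
The form $(P,Q)$ is symmetric, and $P^\#Q+Q^\#P=PQ^\#+QP^\#=(P,Q)\cdot1$. The map $T$ is alternating, since it vanishes for $P=R$ and for $P=Q$. We have $(P,A)B-(P,B)A=BA^\#P-PB^\#A$, and hence
\begin{equation}\label{quat}
\begin{aligned}
(P,A)B-(P,B)A&=(BA^\#-AB^\#)P+T(A,B,P)\\
&=P(A^\#B-B^\#A)-T(A,B,P).
\end{aligned}
\end{equation}
The two matrices in parentheses on the right are traceless.

Write $M=A(x)+B(x)y=C(y)+xD(y)$ and $N=\hat M^{-1}$. For $\ell=\ell_M$ the definition of the gradient and $N\hat M=\hat MN=1$ give
\begin{equation}\label{gradl}
\begin{array}{ll}
\ell_v=\tr_2(NB(u)),\qquad & \ell_v\,v=2-\tr_2(NA(u)),\\[2pt]
\ell_u=\tr_2(D(v)N), & u\,\ell_u=2-\tr_2(C(v)N).
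\end{array}
\end{equation}
For any matrix polynomial $\Phi=\sum\Phi_{abcd}x^ay^bx'^cy'^d$ put
\[ \langle\Phi\rangle=\sum u^av^b\,\tr_2(\Phi_{abcd}N)\,u^cv^d . \]
Using $N\hat M=\hat MN=1$ again, we get
\begin{equation}\label{ev1}
\langle\Psi(x')M(x,y)\rangle=\tr_2\Psi(u),\qquad \langle M(x',y')\Psi(y)\rangle=\tr_2\Psi(v).
\end{equation}
If $W$ depends only on $x',y$ and $w=\langle W\rangle$, then
\begin{equation}\label{ev2}
\langle(x-x')W\rangle=[u,w],\qquad \langle(y-y')W\rangle=[v,w].
\end{equation}

From now on $A,B$ are evaluated at $x'$ and $C,D$ at $y$. Set
\[ P=M(x,y),\qquad P'=M(x',y'),\qquad R=M(x',y)=A+yB=C+x'D, \]
and $W=T(R,D,B)$. Since $P=R+(x-x')D$ and $P'=R-(y-y')B$, and $T$ is alternating,
\begin{equation}\label{TT}
T(A,B,P)=-(x-x')W,\qquad T(C,D,P')=-(y-y')W .
\end{equation}
In (\ref{X}) choose $2S=(P,P')$, so that $2S=(P,A)+y'(P,B)=(P',C)+x(P',D)$. By (\ref{gradl}) the components of $X_s(\ell)$ satisfy
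\[ \begin{aligned}
2\dot u&=\ \ \,\langle(P,A)B-(P,B)A\rangle+4\sum S_{abc1}\,u^av^bu^c,\\
2\dot v&=-\langle(P',C)D-(P',D)C\rangle-4\sum S_{1bcd}\,v^bu^cv^d .
\end{aligned} \]
Apply the first form of (\ref{quat}) in the first line and the second form in the second line. By (\ref{ev1})--(\ref{TT}) the two terms with angle brackets contribute $-[u,w]$ and $-[v,w]$, which is an inner flow.

Finally, $S$ is symmetric under $(x,y)\leftrightarrow(x',y')$. It therefore differs from $S_s$ by a multiple of $(x-x')(y-y')$, which contributes nothing to the two remaining sums. For $S_s$ these remaining terms are the components of $2Y_s$. This proves (\ref{key}).

The exchange $\sigma$ replaces $s(x,y)$ by $-s(y,x)$ in both (\ref{Xsym}) and (\ref{Y}). This gives the statement for $\check M$. \eop

The proof is purely algebraic. It is valid for matrices, and also over $\cM$ with formal scalar parameters whenever $\hat M$ is invertible there.

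We shall need the linearization of (\ref{key}). Put $M=M_0+\epsilon M_1$ and take the terms of first order in $\epsilon$:
\begin{equation}\label{lin}
X_{\det M_0}\bigl(\tr\hat M_0^{-1}\hat M_1\bigr)\equiv Y_{s}-X_{s}(\ell_{M_0}),\qquad s=(M_0,M_1).
\end{equation}

Call $M$ {\it regular} if its four entries are linearly independent. They then span all bilinear polynomials, so the differential $M_1\mapsto(M,M_1)$ of the determinant is onto the biquadratics. Thus $\det$ is a submersion on the regular matrices. An example is
\begin{equation}\label{Mo}
M_\circ=\begin{pmatrix}xy&y\\x&1\end{pmatrix},\qquad \det M_\circ=0,\qquad \det\hat M_\circ=\det[u,v].
\end{equation}
So every small biquadratic, and by scaling every biquadratic, is the determinant of a regular matrix.

Now let $s_0,s_1$ be linearly independent biquadratics, and let $M_0$ be any bilinear matrix with $\det M_0=s_0$. To these data we attach the system
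\begin{equation}\label{K}
(u_t,v_t)=\bK,\qquad \bK=Y_{s_1}-X_{s_1}(\ell_{M_0}).
\end{equation}
It is polynomial if $M_0$ is the unit matrix, and Laurent if $M_0=\diag(xy,1)$. In both cases $s_1$ is arbitrary.

\st{Theorem 2} {\it System {\rm(\ref{K})} is Hamiltonian for every bracket $s_1-Es_0$, $E\in\C$. If $\det M$ is a non-zero multiple of $s_1-Es_0$, then
\begin{equation}\label{biH}
\bK\equiv X_{s_1-Es_0}(\ell_M-\ell_{M_0}),
\end{equation}
and $\ell_M$ may be replaced by $\log\det\check M$. If $s_1=(M_0,M_1)$, then also $\bK\equiv X_{s_0}(\tr\hat M_0^{-1}\hat M_1)$.}

\pf By (\ref{key}) the right hand side of (\ref{biH}) is $Y_{s_1}-EY_{s_0}-X_{s_1}(\ell_{M_0})+EY_{s_0}$ modulo inner flows. The last claim is (\ref{lin}). \eop

\section{The recursion}

In this section
\begin{equation}\label{data}
M_0=\diag(xy,1),\qquad M_1=\diag(1+x+y,\ x+y).
\end{equation}
Then $s_0=xy$, $s_1=x^2y+xy^2+x+y+1$ and $\tr\hat M_0^{-1}\hat M_1=\tr h$. Since
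\[ \grad\tr h=(1-u^{-2}-u^{-1}v^{-1}u^{-1},\ 1-v^{-2}-v^{-1}u^{-1}v^{-1}), \]
we have $\cP_0\grad\tr h=\bF$. By Theorem 2, system (\ref{K}) is the Kontsevich system up to an inner flow.

Put $\rho_m=\frac1m\tr\bL^m$ for $m\ge1$, and $\rho_0=0$.

\st{Theorem 3} {\it {\rm (a)} For all $m\geq1$,
\begin{equation}\label{rec}
\cP_1\grad\rho_m\equiv\cP_0\grad\Bigl(\rho_{m+1}-\frac1\lambda\,\rho_m-\frac{(1-\lambda)^2}{\lambda}\,\rho_{m-1}\Bigr).
\end{equation}
This holds in $\cM$ for each power of $\lambda$, with inner terms that are Laurent polynomials. In particular
\begin{equation}\label{hchain}
\cP_1\grad\frac{\tr h^m}{m}\equiv\cP_0\grad\frac{\tr h^{m+1}}{m+1}.
\end{equation}

{\rm (b)} All coefficients of all $\rho_m$ commute with respect to both brackets.

{\rm (c)} For matrices of any size, system {\rm(\ref{sys})} has the bi-Hamiltonian form}
\begin{equation}\label{biham}
\bF=\cP_0\grad\tr h\equiv\cP_1\grad\log\det h .
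\end{equation}

\pf Let $\kappa=1-\lambda$. Multiplying out, we find
\[ \begin{pmatrix}1&-\lambda\\0&1\end{pmatrix}(\bL-\mu)\begin{pmatrix}v&-1\\0&u\end{pmatrix}
=\begin{pmatrix}\kappa-\mu v&\kappa+\mu+\lambda\mu u\\1+\lambda^{-1}uv&1+vu-\mu u\end{pmatrix}=:G, \]
\[ \begin{pmatrix}1&0\\u&\lambda\mu\end{pmatrix}G\begin{pmatrix}1&-\lambda\mu u\\0&\kappa\end{pmatrix}
=\begin{pmatrix}\kappa-\mu v&\kappa^2+\kappa\mu+\lambda\mu^2\,vu\\
\lambda\mu+\kappa u&\kappa\lambda\mu(1+vu)+(\kappa^2+\kappa\mu-\lambda\mu^2)u\end{pmatrix}. \]
The last matrix is $\check M$ for a bilinear matrix $M$ with
\[ \det M=-\kappa\lambda\mu^2\,(s_1-Es_0),\qquad E=\mu-\frac1\lambda-\frac{\kappa^2}{\lambda\mu}. \]
The triangular factors show that $\log\det\check M-\ell_{M_0}$ and $\log\det(\bL-\mu)$ have the same gradient. So (\ref{biH}) becomes
\begin{equation}\label{gen}
(\cP_1-E\,\cP_0)\grad\log\det(\bL-\mu)\equiv\bF .
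\end{equation}

(a) All the matrices above are invertible over the formal Laurent series in $\mu^{-1}$ with coefficients in $\cM\otimes\C(\lambda)$. In this ring
\[ \grad\log\det(\bL-\mu)=-\sum_{m\ge1}\mu^{-m}\grad\rho_m . \]
The coefficient of $\mu^{-m}$ in (\ref{gen}) is (\ref{rec}). Expanding at $\lambda=0$ gives the claim for each power of $\lambda$.

At $\lambda=1$ the two rows of $\bL$ are equal, and $\rho_m=\frac1m\tr(\bar h+1)^m$, where $\bar h$ is $h$ with $u$ and $v$ exchanged. Linear combinations of (\ref{rec}) then give (\ref{hchain}) for $\bar h$. The exchange $\sigma$ reverses the signs of $\cP_0$, $\cP_1$ and $\bF$, so (\ref{hchain}) holds for $h$ as well.

(b) We work on $\cV_n$. Let $g,g'$ be the functions $\log\det(\bL-\mu)$ for two generic numerical values of $(\lambda,\mu)$, so that $E\neq E'$. By (\ref{gen}) and skew-symmetry, $\bF$ annihilates $g$ and $g'$. Using (\ref{gen}) once more, $\{g',g\}_s=0$ for $s=s_1-Es_0$ and for $s=s_1-E's_0$. Hence this holds for $s_0$ and $s_1$. Now expand in the parameters.

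(c) On $\cV_n$ put $\mu=1$ in (\ref{gen}) and let $\lambda\to1$. Then $E\to0$ and $\det(\bL-1)\to\pm\det\bar h$. It remains to apply $\sigma$. \eop

Thus $\cP_1\cP_0^{-1}$ is a recursion operator for (\ref{sys}), in the usual sense of a Lenard--Magri scheme \cite{Mag}. If $\rho$ is a linear combination of the integrals of \cite{WE}, then $\cP_1\grad\rho$ is, up to an inner flow, the symmetry $\cP_0\grad\rho'$ of another such combination $\rho'$. The first step is
\[ \cP_0\grad\tfrac12\tr h^2=\cP_1\grad\tr h+([u,w],[v,w]),\qquad w=vu^{-1}-uv^{-1}+u^{-1}-v^{-1}. \]
The lowest symmetry displayed in \cite{WE} is $\bF$ minus this flow.

\section{Liouville integrability}

Let $\Pi$ be any two-dimensional space of biquadratics, with basis $s_0,s_1$. Denote by $\cL(\Pi)$ the set of regular bilinear matrices with $\det M\in\Pi$. For $n=1$ the ratio $s_1/s_0$ is the one integral needed, so let $n\geq2$.

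If $u$ is diagonal with distinct entries, $[u,v]$ can be any matrix with zero diagonal, for instance a cyclic permutation matrix. So for generic pairs $[u,v]$ is invertible and has simple spectrum. Define the rational functions
\[ C_M=\frac{\det\hat M}{\det[u,v]}\qquad\mbox{on }\cV_n . \]

\st{Theorem 4} {\it {\rm (a)} $C_M$ is a Casimir function of the bracket $\{\,,\}_{\det M}$.

{\rm (b)} The functions $C_M$, $M\in\cL(\Pi)$, commute with respect to every bracket of $\Pi$. They are integrals of every system {\rm(\ref{K})} attached to $s_0,s_1$.

{\rm (c)} Exactly $n(n+1)/2$ of these functions are independent, and every bracket $\{\,,\}_s$ with $s\neq0$ has generic rank $n^2-n+2$.

Hence all systems {\rm(\ref{K})}, and in particular {\rm(\ref{sys})}, are Liouville integrable on $\cV_n$ for every $n$.}

\pf (a) Apply (\ref{lin}) with $M_0=M_\circ$. The left hand side vanishes and $s$ is arbitrary, so
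\begin{equation}\label{Ycomm}
Y_s\equiv X_s(\log\det[u,v])\qquad\mbox{for all }s.
\end{equation}
Now subtract this from (\ref{key}).

(b) This is the standard argument for Casimirs of a pencil, cf.\ \cite{GZ}. If $\det M$ and $\det M'$ are linearly independent, then $C_M$ and $C_{M'}$ commute for these two brackets by (a), and so for all of $\Pi$. Since $\det$ is a submersion, such pairs are dense in $\cL(\Pi)\times\cL(\Pi)$. By (\ref{Ycomm}) we have $\bK\equiv-X_{s_1}(\log C_{M_0})$, and the same argument shows that $C_{M_0}$ commutes with all $C_M$.

(c) Put $r=n(n+1)/2$. We prove two inequalities in a model case and then transfer them by a degeneration.

{\it Step 1: the bracket with $s=1$ has generic corank $n-1$.} A covector $(\xi,\eta)$ lies in the kernel if and only if $\eta=[u,w]$ and $\xi=-[v,w]$ for some $w$, which is unique modulo scalars. Condition (\ref{inv}) becomes $[[u,v],w]=0$. If $[u,v]$ has simple spectrum, the kernel therefore has dimension $n-1$.

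{\it Step 2: the pencil $\langle1,x\rangle$ has at least $r$ independent functions $C_M$.} Add $zx+\zeta$ to the upper left entry of $M_\circ$. This gives a regular matrix with
\[ \det M=zx+\zeta,\qquad C_M=\frac{\det(k+zu+\zeta)}{\det k},\qquad k=[u,v]. \]
The coefficient of $\zeta^n$ is $1/\det k$. So the field generated by these $C_M$ contains the coefficient $J_{m,j}$ of $z^{m-j}$ in $\frac1m\tr(k+zu)^m$, for $m\le n$. These are the shifted invariants of \cite{MF}, and we check their independence directly.

Restrict to $u=\diag(u_1,\dots,u_n)$ with distinct entries, and regard the $u_i$ and the off-diagonal entries of $k$ as free variables. The $n$ functions $J_{m,0}$ are independent and involve only the $u_i$. It suffices to show that the $n(n-1)/2$ functions $J_{m,j}$ with $2\le j\le m\le n$ have independent gradients in $k$ at one point.

Take for $k$ the nilpotent Jordan block. The gradient of $J_{m,j}$ is the coefficient of $z^{m-j}$ in $(k+zu)^{m-1}$. It is supported on the $(j-1)$-th superdiagonal, and its $i$-th entry is the divided difference of $t^{m-1}$ at the nodes $u_i,\dots,u_{i+j-1}$. So a linear relation for fixed $j$ gives a polynomial in the span of $t^{j-1},\dots,t^{n-1}$ whose divided differences of order $j-1$ at consecutive nodes all vanish. The higher ones then vanish too. By Newton's interpolation formula the polynomial has degree less than $j-1$, and so it is zero.

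The pencil $\langle1,y\rangle$ is treated in the same way, with $v$ diagonal.

{\it Step 3: degeneration.} The substitutions $u\to x_0+\epsilon u$, $v\to y_0+\epsilon'v$ with $\epsilon\epsilon'\ne0$ act compatibly on the brackets (Lemma 2) and on bilinear matrices, and they multiply $[u,v]$ by a constant. So they change neither generic ranks nor the number of independent functions $C_M$.

If $s(x_0,y_0)\neq0$, then $s(x_0+\epsilon x,y_0+\epsilon y)$ tends to a non-zero constant as $\epsilon\to0$. By Step 1 and semicontinuity, the generic corank of $\{\,,\}_s$ is at most $n-1$.

Suppose that $s_1/s_0$ depends on $x$; otherwise exchange the roles of $x$ and $y$. After a translation and a change of basis in $\Pi$ we may assume that $s_0=1$, $s_1=0$ and $\partial_xs_1=1$ at the origin. Then
\[ s_0^\epsilon=s_0(\epsilon x,\epsilon^2y)\to1,\qquad s_1^\epsilon=\epsilon^{-1}s_1(\epsilon x,\epsilon^2y)\to x . \]
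By Step 2 there are $r$ matrices in $\cL(\langle1,x\rangle)$ whose functions $C_M$ have independent differentials at some point. Since $\det$ is a submersion, these matrices deform to matrices in $\cL(\langle s_0^\epsilon,s_1^\epsilon\rangle)$. Independence persists for small $\epsilon$. Hence $\Pi$ has at least $r$ independent functions $C_M$.

{\it Step 4.} A bracket of generic corank $c$ on $\cV_n$ admits at most $(n^2+1+c)/2$ independent commuting functions. Every $s\ne0$ lies in some pencil, so (b) and Step 3 give
\[ r\le\frac{n^2+1+c}2\le\frac{n^2+n}2=r . \]
Thus $c=n-1$, and the number of independent functions is $r$. \eop

For the Kontsevich system $C_{M_0}=\pm1/\det(1-I)$, where $I=uvu^{-1}v^{-1}$ is the full integral of \cite{WE}. So $\log\det(1-I)$ is another Hamiltonian of (\ref{sys}) for the second bracket when $n\ge2$.

Theorem 4 also shows that the inverse in $\cP_1\cP_0^{-1}$ cannot be removed. For $n\ge2$ there is no $(1,1)$-tensor ${\mathcal R}$ on an open part of $\cV_n$ with $\cP_1={\mathcal R}\cP_0$. Otherwise the kernel of $\cP_0$ would lie in the kernel of every bracket of the pencil, and by (c) these kernels would generically coincide. By (a) at most $n-1$ of the $C_M$ would then be independent, contradicting (c).

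\section{The discrete maps}

Write the members of $\Pi$ as $s=\alpha(x)y^2+\beta(x)y+\gamma(x)$. Let $(b,d,-c)$ be the vector product of the triples $(\alpha,\beta,\gamma)$ of $s_0$ and $s_1$. Then
\begin{equation}\label{orth}
b\alpha+d\beta-c\gamma=0\qquad\mbox{for all }s\in\Pi .
\end{equation}
The substitution $y\to(b-dy)/(cy+d)$ exchanges the two roots of each $s$. It is invertible if $\Delta=d^2+bc$ is not the zero polynomial. We assume this, and the same with $x$ and $y$ exchanged. The QRT map \cite{QRT} of $\Pi$ is the composition of the two resulting involutions; a Lax pair in the scalar case is given in \cite{HJ}.

We lift the first involution by
\[ \iota_1(u,v)=(u,v'),\qquad v'=\bigl(b(u)-d(u)v\bigr)\bigl(c(u)v+d(u)\bigr)^{-1}. \]
The lift $\iota_2$ of the second is defined in the same way with the roles of $u$ and $v$ exchanged. The square of $\iota_1$ is conjugation by $\Delta(u)$, and similarly for $\iota_2$. So both are birational involutions of $\cV_n$.

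\st{Theorem 5} {\it The map $\iota_1\iota_2$ preserves every bracket of $\Pi$ and, for $n\ge2$, every function $C_M$ with $M\in\cL(\Pi)$. It is therefore Liouville integrable on $\cV_n$ for every $n$.}

\pf {\it The integrals.} Let $M=A(x)+B(x)y\in\cL(\Pi)$. Its determinant has $\alpha=\det B$, $\beta=(A,B)$ and $\gamma=\det A$. Put $\Gamma=cA-dB$. Relation (\ref{orth}) gives
\[ (dA+bB)B^\#=\Gamma A^\#,\qquad \det\Gamma=\Delta\alpha . \]
Evaluate all coefficients at $x=u$. Since $(A+Bv')(cv+d)=\Gamma v+dA+bB$, we obtain
\begin{equation}\label{dlax}
\hat M(u,v')\,(cv+d)\,B^\#=\Gamma\,(vB^\#+A^\#).
\end{equation}
The last factor is $\check{M'}(u,v)$ with $M'=M^\#\in\cL(\Pi)$. If $\alpha\neq0$, taking determinants gives
\[ \det\hat M\circ\iota_1=\frac{\det\Delta(u)}{\det(c(u)v+d(u))^2}\ \det\check{M'} . \]
Because $\Delta\neq0$, the matrices with $\alpha\ne0$ are dense in $\cL(\Pi)$, so this holds for all $M\in\cL(\Pi)$.

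With $u$ and $v$ exchanged, the same computation takes $\check{M'}$ back to $\hat M$. The two identities of type (\ref{dlax}) together form a Lax representation of $\iota_1\iota_2$. In particular, $\iota_1\iota_2$ multiplies $\det\hat M$ by a factor that does not depend on $M$. Since $M_\circ\in\cL(\Pi)$, the ratios $C_M$ are invariant.

{\it The brackets.} It is enough to show that $\iota_1$ reverses the sign of $\{\,,\}_s$ for $s=s_0,s_1$. This is a rational identity in $u,v$ and the coefficients of $s_0,s_1$. So we may assume that $s$ is generic.

For an invertible $2\times2$ matrix function $g(x)$, holomorphic near the spectrum of $u$, put
\[ \phi_g(u,v)=\Bigl(u,\ \bigl(g_{11}(u)v+g_{12}(u)\bigr)\bigl(g_{21}(u)v+g_{22}(u)\bigr)^{-1}\Bigr). \]
Then $\phi_{gg'}=\phi_g\phi_{g'}$, and scalar functions $g$ act trivially on $\cV_n$. Let
\[ \Sigma=\begin{pmatrix}\beta/2&\gamma\\-\alpha&-\beta/2\end{pmatrix}. \]
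Relation (\ref{orth}) says that $\iota_1=\phi_g$ for a matrix $g$ that anticommutes with $\Sigma$.

For a holomorphic function $\psi(x)$, the family $\phi_{\exp(t\psi\Sigma)}$ is the flow
\[ \dot u=0,\qquad \dot v=\gamma\psi+\tfrac12(\beta\psi\,v+v\,\beta\psi)+v\,\alpha\psi\,v . \]
By (\ref{Xsym}) this is $X_s(-\tr\Psi(u))$ with $\Psi'=\psi$. So it preserves the bracket for small $t$, and by analytic continuation for all $t$. If $g$ and $g'$ both anticommute with $\Sigma$, then $g'^{-1}g$ commutes with $\Sigma$. Near generic values of $x$ it is therefore a scalar function times $\exp(\psi\Sigma)$. Hence it suffices to prove the sign reversal for a single $g'$ anticommuting with $\Sigma$.

By Lemma 2(a) we may use M\"obius transformations. Choose a line $x=x_0$ that meets the curve $s=0$ in two points, and move these points to $y=0$ and $y=\infty$. Now $\alpha$ and $\gamma$ have a common root. They are not proportional, because $(s_{ij})$ has rank three. So $\gamma/\alpha$ is a M\"obius function of $x$, and we take it as the new $x$. Then
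\[ s=\alpha(x)(y^2+x)+\beta(x)y,\qquad \deg\alpha\le1 . \]
Take $g'=\left(\begin{smallmatrix}0&x\\1&0\end{smallmatrix}\right)$, so that $\phi_{g'}(u,v)=(u,uv^{-1})$. The inversion of $v$ takes $s$ to $-\alpha(1+xy^2)-\beta y$, which contains neither $x^2$ nor $y^2$ as a monomial. The substitution of Lemma 2(c) takes this polynomial to $-s$. \eop

For the pencil of (\ref{data}) we have $d=0$ and $b/c=1+x^{-1}$. Thus $\iota_1\sigma(u,v)$ is conjugate to $(v,\,u^{-1}(1+v^{-1}))$, and so is the image of $(u,v)$ under (\ref{map}). Therefore the Kontsevich map is $\iota_1\sigma$ on $\cV_n$, and its square is the QRT map $\iota_1\iota_2$. Both $\iota_1$ and $\sigma$ reverse the signs of the two brackets (\ref{P01}), so the Kontsevich map preserves both.

\section{Summary}

The operators (\ref{P01}) make the Kontsevich system bi-Hamiltonian, and formula (\ref{rec}) provides the recursion asked for in \cite{WE}. The system and its discrete symmetry belong to one pencil of biquadratics. Every other pencil likewise gives compatible brackets, Liouville integrable flows (\ref{K}) and, when its QRT map is defined, an integrable lift of that map, for matrices of every size.

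The statements about $\cP_1$ concern traces and flows modulo inner ones. We do not know whether $\cP_1$ has a representative that satisfies the pre-Hamiltonian operator identity of \cite{WE} exactly. Other open problems are to decide whether (\ref{sys}) admits a third compatible Laurent bracket, independent of these two, and to quantize the family (\ref{X}).

\end{document}
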